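# Dynamic $k$-Perfect Hashing: The Cost of Updates near the Space Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-perfect hash function ($k$-PHF) assigns $n$ keys to $b$ bins of capacity $k$, which lets a hash table answer every lookup by reading one bin. The space $\mathrm{OPT}$ needed for a static key set is known for every $k$ and every load $\alpha$. We ask how close to $\mathrm{OPT}$ one can stay while keys are inserted and deleted.

Our main result is that near-optimal perfect hashing is inherently unstable. Fix any $k\ge1$ and $\alpha<1$. In every scheme that uses $\mathrm{OPT}+R$ bits, replacing $\Theta(R)$ random keys forces a constant fraction of *all* keys into different bins. Space $(1+\varepsilon)\mathrm{OPT}$ therefore costs $\Omega(1/\varepsilon)$ moved keys per update, for all small $\varepsilon$ down to $\Theta(\log n/n)$. The bound allows unlimited computation and unlimited auxiliary memory, and it is tight up to a factor of $\log(1/\varepsilon)$.

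For completely full tables ($\alpha=1$) we give a dynamic $k$-PHF with $\mathrm{OPT}+O(b+\log n)$ bits and $O(1+\log^*n-\log^*k)$ bin accesses per update. No scheme with $O(\mathrm{OPT})$ bits has asymptotically cheaper updates.

## 1 Introduction

Let $S$ be a set of at most $n$ keys from a universe $[u]$. A function $f:[u]\to[b]$ is *$k$-perfect* on $S$ if it sends at most $k$ keys of $S$ to each bin. The *load* is $\alpha=n/(kb)$, and the case $\alpha=1$ is called *minimal*. A short description of $f$ serves as the *index* of a hash table with single-access lookups: the index stays in fast memory, and key $x$ is stored in the cache line or disk block $f(x)$.

For static sets, the optimal index size $\mathrm{OPT}$ was determined by Mehlhorn [17], Mairson [15] and Belazzougui, Botelho and Dietzfelbinger [1], and in the last open case $k\ge2$, $\alpha<1$ by Groot Koerkamp, Hermann, Sanders and Walzer [7]. For $k=\alpha=1$, efficient constructions come within a factor $1+o(1)$ of it [8, 13].

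Dynamic tables with single-access lookups have been built since the 1980s [6, 11, 12, 21]. They move keys between bins during updates, and in practice their indexes are much larger than static ones [7]. We study how much of this gap is unavoidable. Table 1 summarises the results.

**Table 1.** Index size and update cost. Lower order terms are omitted.

| Parameters | Static space $\mathrm{OPT}$ | Dynamic space | Cost per update |
|---|---|---|---|
| fixed $k\ge1$, $\alpha<1$ | $\Theta(n)$, constant in [1, 7] | $(1+\varepsilon)\mathrm{OPT}$ | $\Omega(\frac1\varepsilon)$ and $O(\frac1\varepsilon\log\frac1\varepsilon)$ **(new)** |
| $k=1$, $\alpha=1$ | $n\log e$ [17] | $O(\mathrm{OPT})$ | $\Theta(\log^*n)$, essentially [2, 14] |
| any $k$, $\alpha=1$ | $\frac b2\log k+O(b)$ [15] | $\mathrm{OPT}+O(b)$ | $\Theta(1+\log^*n-\log^*k)$ **(new)** |

**Non-minimal tables: near-optimal functions are unstable.** A table with spare capacity seems easy to update. At load $1/2$, a new key fits without any change about half of the time or more. One might hope to repair the remaining collisions locally, at a small cost in space. Our main theorem rules this out for every way of representing the function.

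**Theorem 1** (informal version of Theorem 5). *Fix $k\ge1$ and $\alpha<1$. Let two random sets of $n$ keys differ in $CR$ keys, where $C$ is a large constant. If each set is given a $k$-PHF of $\mathrm{OPT}+R$ bits, then the two functions disagree on $\Omega(n)$ of the common keys in expectation. This holds even if they are chosen together, with knowledge of both sets.*

This determines the update cost up to a logarithmic factor.

**Theorem 2** (informal version of Theorems 9 and 10). *Fix $k\ge1$ and $\alpha<1$, and let $C\log n\le R\le n/C$. Every dynamic $k$-PHF with $\mathrm{OPT}+R$ bits moves $\Omega(n/R)$ keys per update. There is one that accesses $O(\frac nR\log\frac nR)$ bins per update.*

Constant update cost thus forces a constant factor of space overhead. Redundancy $n^{1-\delta}$ forces $\Omega(n^\delta)$ moves per update, and at redundancy $O(\log n)$ little can be gained over rebuilding the whole table each time. We know of no earlier superconstant lower bound at a fixed load below 1, even for $k=1$.

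Known bounds for related problems are of a different kind. Li, Liang, Yu and Zhou [14] show that dynamic dictionaries with redundancy $R<n$ need time $\Omega(\log(n/R))$. The space bounds for dynamic perfect hashing in [5, 18] and for value-dynamic retrieval in [10] concern structures that have no access to the stored keys. Mazumdar, Chandar and Wornell [16] note that a lossy source code with excess rate $\varepsilon$ can be updated by changing $O(\frac1\varepsilon\log\frac1\varepsilon)$ code bits, and leave lower bounds open. Theorem 1 resembles disorder chaos in spin glasses [3], but it holds for every near-optimal family of functions, however that family was designed.

The proof studies the *free region*, the set of points of the universe whose bin has room. A near-optimal index can know almost nothing about a key beyond the fact that it fits. A new key must therefore look like a uniform point of the new free region. It is also nearly independent of the old function, so the old and the new free region are uncorrelated. We then apply the same principle to both functions at once. This shows that if few keys move, the two free regions almost coincide, which is a contradiction.

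**Minimal tables: large bins make updates cheap.** Mairson's static function uses about $\frac12\log k$ bits per bin and leaves no slot empty. Pagh's survey [19] remarks that a dynamic version appears hard to obtain. We give one with optimal update cost.

**Theorem 3** (informal version of Theorem 11). *For $\alpha=1$ and every $k$ there is a dynamic $k$-PHF with $\mathrm{OPT}+O(b+\log n)$ bits and $O(1+\log^*n-\log^*k)$ bin accesses per update. This cost is optimal among all schemes with $O(\mathrm{OPT})$ bits.*

For instance, if $k\ge\log\log\log n$ and $b\to\infty$, a full table supports lookups with one access and updates with $O(1)$ accesses, using an index of $(1+o(1))\mathrm{OPT}$ bits.

**Model.** Logarithms and entropies are binary. Let $q(m,s)$ be the probability that $m$ balls, thrown uniformly and independently into $s$ bins, leave at most $k$ balls in each bin. We set $\mathrm{OPT}=\log(1/q(n,b))$. For $u\ge n^2/\alpha$ this is the optimal static space up to $O(1)$ bits [7].

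A *dynamic $k$-PHF* maintains an initially empty set of at most $n$ keys under insertions and deletions. Its index is a bit string that, together with shared fully random hash functions, determines a function $f$ that is $k$-perfect on the current set. Key $x$ is stored in bin $f(x)$. Update sequences do not depend on the randomness. The scheme has *space* $M$ if the index has expected length at most $M$ at every time. It has *cost $t$ per update* if every sequence of $N$ updates has expected cost at most $tN$.

In our upper bounds, an update sees only the index and the bins it *accesses*, and it pays for each access. Computation is not charged. In our lower bounds, an update may use unlimited additional memory and read all keys for free. It pays only for the keys it moves (Section 2) or for the bins whose key set it changes (Section 3).

## 2 Nearly Tight Bounds for Dynamic Non-Minimal $k$-PHFs

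In this section $k\ge1$ and $\alpha\in(0,1)$ are fixed, $n=\alpha kb$ is large, and constants may depend on $k$ and $\alpha$. Section 2.1 collects static estimates. Section 2.2 proves the instability theorem, and Section 2.3 derives the lower bound for updates. Section 2.4 gives the nearly matching construction.

### 2.1 Static Estimates

Following [7], let $Z$ be the truncated Poisson variable with $\Pr[Z=j]=\zeta\lambda^j/j!$ for $0\le j\le k$. Here $\zeta$ normalises the distribution and $\lambda$ is chosen so that $\mathbb E Z=\alpha k$. Put
$$
\sigma=\alpha k\log\frac{\lambda e}{\alpha k}+\log\zeta,\qquad r=\Pr[Z<k]=\frac{\alpha k}{\lambda}\in(0,1).
$$
The next lemma says that a static function costs $\sigma$ bits per bin, and that one additional key costs $\log(1/r)$ bits. It is a variant of the calculations in [7] and is proved in Appendix A.

**Lemma 4.**

1. *If $m$ balls are thrown independently according to any one distribution on $b$ bins, then no bin receives more than $k$ balls with probability at most $q(m,b)$.*
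2. *For $s\ge2$, $0\le m\le ks$ and $a=m-\alpha ks$,*
$$
\log\frac1{q(m,s)}=\sigma s+a\log\frac1r\pm O\Big(\log s+\frac{a^2}{s}\Big).
$$

In particular, $\mathrm{OPT}=\sigma b\pm O(\log n)$.

### 2.2 Near-Optimal Functions are Unstable

**Theorem 5.** *There is $c=c(k,\alpha)>0$ such that the following holds whenever $u\ge n^2$, $R\ge\log n$ and $R/c\le d\le cn$. Let $X,Y_0,Y_1$ be uniformly random disjoint subsets of $[u]$ of sizes $n-d,d,d$, and let $S_i=X\cup Y_i$. Let $f_0,f_1:[u]\to[b]$ be random functions, arbitrarily correlated with these sets and with each other. Suppose that for $i=0,1$ the function $f_i$ is always $k$-perfect on $S_i$ and has entropy $H(f_i)\le\mathrm{OPT}+R$. Then*
$$
\mathbb E\,\big|\{x\in X:f_0(x)\ne f_1(x)\}\big|\ge cn.
$$

Suppose the theorem is false. Taking $c\to0$ gives a sequence of counterexamples in which
$$
\log n\le R=o(d),\qquad d=o(n),\qquad \mathbb E\,\big|\{x\in X:f_0(x)\ne f_1(x)\}\big|=o(n).\tag{1}
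$$
All asymptotic notation in this subsection refers to that sequence.

Order each of $X,Y_0,Y_1$ uniformly at random and regard them as tuples. Subtuples are always specified by fixed positions. Let $\mu$ be the uniform measure on $[u]$. For a function $f$ and a tuple $T$, call a bin *full* if $f$ sends $k$ keys of $T$ to it. The *free region* $U(f,T)\subseteq[u]$ is the preimage of the bins that are not full.

For a random key $y$ and a random variable $W$, write
$$
\Delta(y\mid W)=\log u-H(y\mid W).
$$
Let $T,T'$ be disjoint subtuples of $(X,Y_0,Y_1)$, and let $F$ be a random variable such that the keys of $T'$ are exchangeable given $(T,F)$. For the first key $y$ of $T'$, subadditivity of entropy gives
$$
|T'|\cdot H(y\mid T,F)\ \ge\ H(T'\mid T,F)\ \ge\ |T'|\log(u-2n)-H(F\mid T).
$$
Since $u\ge n^2$, it follows that
$$
\Delta(y\mid T,F)\le\frac{H(F\mid T)+O(1)}{|T'|}.\tag{2}
$$

We need three lemmas, which are proved after the theorem. The first bounds the numerator in (2).

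**Lemma 6.** *If $T$ is a subtuple of $S_i$ with $n-j$ keys, then*
$$
H(f_i\mid T)\le R+j\log\tfrac1r+O(\log n+j^2/n).
$$

The second bounds the measure of the free region.

**Lemma 7.** *For every $\gamma>0$ there is $\beta>0$ such that, with probability $1-o(1)$:*

1. *$\mu(f_i^{-1}(J))\le\gamma$ for every set $J$ of at most $\beta b$ bins, and*
2. *$\mu(U(f_i,S_i))\le r+2\gamma$.*

As $\gamma$ is arbitrary, the first part and Markov's inequality show that for any random set $J$ of bins,
$$
\mathbb E|J|=o(b)\quad\Longrightarrow\quad\mathbb E\,\mu(f_i^{-1}(J))=o(1).\tag{3}
$$
In particular, removing $o(n)$ keys enlarges a free region by expected measure $o(1)$. With the second part this gives $\mathbb E\,\mu(U(f_i,X))\le r+o(1)$.

The third lemma says that a key is uniform on a region if we know nothing about it except that it lies there.

**Lemma 8.** *Let $v\in(0,1]$ be a constant. Let $V\subseteq[u]$ be determined by a random variable $W$, and let $y$ be a random key that always lies in $V$. Suppose that*
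$$
\mathbb E\,\mu(V)\le v+o(1)\qquad\text{and}\qquad\Delta(y\mid W)\le\log\tfrac1v+o(1).
$$
*Then $\mathbb E\,\mu(V)=v+o(1)$, and uniformly over all functions $\psi$ with values in $[0,1]$,*
$$
\mathbb E\,\psi(W,y)=\frac1v\,\mathbb E\int_V\psi(W,z)\,d\mu(z)+o(1).
$$

**Proof of Theorem 5.** Write $U_i=U(f_i,X)$.

*Step 1: the two free regions are uncorrelated.* Let $y$ be the first key of $Y_1$. It lies in $U_1$. By Lemma 6 and (1),
$$
H(f_0\mid S_0)=o(d),\qquad H(f_1\mid X)\le d\big(\log\tfrac1r+o(1)\big).
$$
Apply (2) with $T=S_0$ and $T'=Y_1$, once with $F=(f_0,f_1)$ and once with $F=f_0$. This yields
$$
\Delta(y\mid S_0,f_0,f_1)\le\log\tfrac1r+o(1),\qquad \Delta(y\mid S_0,f_0)=o(1).
$$
By the first bound, Lemma 8 applies with $V=U_1$ and $v=r$. Hence $\mathbb E\,\mu(U_1)=r+o(1)$, and by symmetry $\mathbb E\,\mu(U_0)=r+o(1)$. Taking $\psi$ to be the indicator of $U_0$, we also get
$$
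\Pr[y\in U_0]=\tfrac1r\,\mathbb E\,\mu(U_0\cap U_1)+o(1).
$$
By the second bound, Lemma 8 applies with $W=(S_0,f_0)$, $V=[u]$ and $v=1$. It gives $\Pr[y\in U_0]=\mathbb E\,\mu(U_0)+o(1)=r+o(1)$. Comparing the two expressions,
$$
\mathbb E\,\mu(U_0\cap U_1)=r^2+o(1),\qquad \mathbb E\,\mu(U_1\setminus U_0)=r(1-r)+o(1).\tag{4}
$$

*Step 2: a common key is uniform on the common free region.* Let $j=\lceil\sqrt{dn}\,\rceil$, so that $d=o(j)$ and $j=o(n)$. Let $T$ consist of the first $n-j$ keys of $X$. Let $T'$ consist of the other $j-d$ keys of $X$, and let $x$ be the first of them. Put
$$
W=(T,f_0,f_1),\qquad V=U(f_0,T)\cap U(f_1,T).
$$
Then $x\in V$, and $\mathbb E\,\mu(V)=r^2+o(1)$ by (3) and (4). By (2) and Lemma 6,
$$
\Delta(x\mid W)\le\frac{H(f_0\mid T)+H(f_1\mid T)+O(1)}{j-d}\le\log\frac1{r^2}+o(1).
$$
So Lemma 8 applies with $v=r^2$. For every $\psi$ with values in $[0,1]$,
$$
\mathbb E\,\psi(W,x)=\frac1{r^2}\,\mathbb E\int_V\psi(W,z)\,d\mu(z)+o(1).\tag{5}
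$$
Let $V^{\ne}=\{z\in V:f_0(z)\ne f_1(z)\}$. Since $x$ is a uniformly random key of $X$, assumption (1) says that $\Pr[x\in V^{\ne}]=o(1)$. Equation (5) turns this into
$$
\mathbb E\,\mu(V^{\ne})=o(1).\tag{6}
$$

*Step 3: the two free regions almost coincide.* Equation (6) says that little measure passes between different bins that are not full. We extend this to full bins, using that a full bin has room once one of its keys is removed.

Let $\gamma=r(1-r)/2$ and take $\beta$ from Lemma 7. Call bin $p$ *small* if $\mu(f_0^{-1}(p))\le1/(\beta b)$, and *large* otherwise. For $A\in\{T,X\}$ define
$$
e_p(A)=\mu\big(\{z\in U(f_1,A):f_0(z)=p\ne f_1(z)\}\big).
$$
Let $\psi(W,z)=\beta b\cdot e_{f_0(z)}(T)$ if $f_0(z)$ is small, and $\psi(W,z)=0$ otherwise. Then $0\le\psi\le1$. The set $V$ meets only preimages of bins that are not full for $(f_0,T)$, so
$$
\int_V\psi\,d\mu\ \le\sum_{p\text{ not full for }(f_0,T)}e_p(T)\ =\ \mu(V^{\ne}).
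$$
By (5) and (6), $\mathbb E\,\psi(W,x)=o(1)$.

We have $e_p(X)\le e_p(T)$, and $e_p(X)$ does not depend on the order of $X$. Given $f_0$, $f_1$ and the set $X$, the key $x$ is uniform in $X$. Every bin that is full for $(f_0,X)$ contains a key of $X$. Therefore
$$
\mathbb E\sum_{\substack{p\text{ small and}\\ \text{full for }(f_0,X)}}e_p(X)\ \le\ \mathbb E\sum_{\substack{x'\in X\\ f_0(x')\text{ small}}}e_{f_0(x')}(X)\ \le\ \frac n{\beta b}\,\mathbb E\,\psi(W,x)=o(1).\tag{7}
$$

Now let $z\in U_1\setminus U_0$. The bin $p=f_0(z)$ is full for $(f_0,X)$. There are three cases.

- The bin $p$ is large. There are fewer than $\beta b$ large bins, so by Lemma 7 these points have expected measure at most $\gamma+o(1)$.
- The bin $p$ is small and $f_1(z)\ne p$. By (7) these points have expected measure $o(1)$.
- We have $f_1(z)=p$. Then $p$ is not full for $(f_1,X)$, so some $x'\in X$ has $f_0(x')=p\ne f_1(x')$. By (1) the expected number of such bins is $o(b)$. By (3) these points have expected measure $o(1)$.

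Hence $\mathbb E\,\mu(U_1\setminus U_0)\le r(1-r)/2+o(1)$, which contradicts (4). ∎

**Proof of Lemma 6.** By Lemma 4(1), each function is $k$-perfect on at most $q(n-j,b)\,u^{n-j}$ tuples of length $n-j$. Also $H(T)\ge(n-j)\log u-O(1)$. With Lemma 4(2) we obtain
$$
I(T;f_i)\ge\log\frac1{q(n-j,b)}-O(1)\ge\mathrm{OPT}-j\log\tfrac1r-O(\log n+j^2/n).
$$
Subtract this from $H(f_i)\le\mathrm{OPT}+R$. ∎

**Proof of Lemma 7.** We may assume $\gamma<1$. Call a tuple $S\in[u]^n$ *bad for $f$* if $f$ is $k$-perfect on it, counting keys with multiplicity, and one of the two properties fails. We claim that for suitable $\beta$ and every fixed $f$, the fraction of bad tuples is at most $2^{-\mathrm{OPT}-\Omega(n)}$, where the constant depends on $\gamma$.

Suppose first that $f$ violates property 1 for a set $J$. If $f$ is $k$-perfect on $S$, then at most $k\beta b$ keys lie in $f^{-1}(J)$. The others avoid this set and overfill no bin. By both parts of Lemma 4, the fraction of such tuples is at most
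$$
\sum_{j\le k\beta b}\binom nj(1-\gamma)^{n-j}q(n-j,b)\le2^{-\mathrm{OPT}-\gamma n/2+O(\beta\log(1/\beta)\,n+\log n)}.
$$
This is small enough if $\beta$ is small.

Now suppose that $f$ has property 1. Let $j=\lfloor\beta'b\rfloor$ for a constant $\beta'\le\beta$, and append $j$ independent uniform keys to a bad tuple. They fill at most $j$ further bins, so the free region keeps measure at least $r+\gamma$. Thus $f$ is $k$-perfect on the longer tuple with probability at least $(r+\gamma)^j$. By Lemma 4, the fraction of bad tuples is at most
$$
\frac{q(n+j,b)}{(r+\gamma)^j}\le2^{-\mathrm{OPT}}\Big(\frac r{r+\gamma}\Big)^j2^{O(\log n+j^2/n)}.
$$
This proves the claim if $\beta'$ is small.

Let $\pi$ be the probability that $S_i$ is bad for $f_i$. Conditioning on whether this happens gives
$$
H(S_i\mid f_i)\le1+n\log u-\mathrm{OPT}-\pi\cdot\Omega(n).
$$
On the other hand, $H(S_i\mid f_i)\ge H(S_i)-H(f_i)\ge n\log u-\mathrm{OPT}-R-O(1)$. So $\pi=O(R/n)=o(1)$. ∎

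**Proof of Lemma 8.** Let $\bar v=\mathbb E\,\mu(V)$. Compare the law $P$ of $(W,y)$ with the probability distribution
$$
Q(w,z)=\Pr[W=w]\cdot\frac{\mathbf 1[z\in V(w)]}{u\bar v}.
$$
Their Kullback–Leibler divergence is $D(P\,\|\,Q)=\Delta(y\mid W)+\log\bar v\le\log(\bar v/v)+o(1)$. It is nonnegative and $\bar v\le v+o(1)$. Hence $\bar v=v+o(1)$ and $D(P\,\|\,Q)=o(1)$. By Pinsker's inequality, $P$ and $Q$ have total variation distance $o(1)$. ∎

### 2.3 The Lower Bound for Updates

**Theorem 9.** *There is $C=C(k,\alpha)$ such that for $u\ge n^2$ and $\log n\le R\le n/C$, every dynamic $k$-PHF with space $\mathrm{OPT}+R$ moves $\Omega(n/R)$ keys per update.*

**Proof.** Let $d=\lceil C'R\rceil$ for a large constant $C'$. Insert $n$ random keys and then perform $\lceil n/d\rceil$ rounds. Each round deletes $d$ random keys and inserts $d$ random keys that were absent at its start. There are $O(n)$ updates in total.

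Fix a round, and let $f_0,f_1$ be the functions before and after it. The key sets at these times are distributed as in Theorem 5, and they are independent of the shared randomness $\omega$.

A bit string of expected length $M$ has entropy at most $M+O(\log(M+2))$. So $H(f_i\mid\omega)\le\mathrm{OPT}+O(R)$. For each fixed value of $\omega$, the entropy of $f_i$ is at least $I(S_i;f_i)\ge\mathrm{OPT}-O(1)$, by Lemma 4(1). By Markov's inequality, with probability at least $1/2$ over $\omega$ both entropies are at most $\mathrm{OPT}+O(R)$.

For these $\omega$, Theorem 5 applies if first $C'$ and then $C$ are large enough. Each round therefore moves $\Omega(n)$ keys in expectation. The total is $\Omega(n^2/R)$, and by averaging some fixed update sequence costs as much. ∎

A bin holds at most $k$ keys, so the same bound holds for the number of changed bins. The proof also covers schemes that know the entire update sequence in advance.

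### 2.4 Rebuilding Small Blocks is Nearly Optimal

The construction hashes keys to blocks and keeps a separate perfect hash function for each block, as in external perfect hashing [12]. We store each function as a brute force seed and merge blocks that overflow.

**Theorem 10.** *For $2\le g\le b$ there is a dynamic $k$-PHF with space $\mathrm{OPT}+O(\frac bg\log g)$ and $O(g)$ accesses per update. In particular, for a suitable constant $C$ and $C\log n\le R\le n/2$, space $\mathrm{OPT}+R$ is possible with $O(\frac nR\log\frac nR)$ accesses per update.*

**Proof.** Build a binary tree by halving the interval of bins recursively, until each leaf has between $g$ and $2g$ bins. Hash each key to a uniformly random *home* bin. For a node $v$, let $s_v$ be its number of bins and $m_v$ the number of current keys whose home is among them. Call $v$ *overloaded* if $m_v>ks_v$. By a Chernoff bound this has probability $2^{-\Omega(s_v)}$.

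Starting at the root, declare a node a *block* if it is a leaf or has an overloaded child. Otherwise continue with both children. The blocks partition the bins, and no block is overloaded. For each block, try independent hash functions until one maps its keys $k$-perfectly to its bins.

The index holds the counts $m_v$ of all leaves, which determine the blocks and take $O(\log g)$ expected bits each. It also holds the number of the first successful trial of each block. With a Rice code this takes $\log(1/q(m_v,s_v))+O(1)$ expected bits.

*Space.* By Lemma 4(2), an inner node costs $O(s_v)$ bits if it is a block, and hence $O(1)$ bits in expectation. A leaf with $s$ bins costs at most $\log(1/q(\min(m_v,ks),s))+O(1)$ bits. This is increasing in $m_v$, so we may assume that $n$ keys are present. Then $a=m_v-\alpha ks$ satisfies $\mathbb E a=0$ and $\mathbb E a^2=O(s)$. Lemma 4(2) bounds the expected cost by $\sigma s+O(\log g)$. The total is $\sigma b+O(\frac bg\log g)$, and the error term absorbs the difference $O(\log n)$ between $\sigma b$ and $\mathrm{OPT}$.

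*Updates.* Inserting or deleting $x$ changes counts only on the path to its home. Let $v$ be the larger of the old and the new block containing that home. It is determined by the index and $x$, and nothing changes outside it. We read the bins of $v$ and rebuild them. An inner node on the path with $s$ bins is a block with probability $O(2^{-\Omega(s)})$, so $\mathbb E s_v=O(g)$.

For the last statement take $g=\min\{b,\lceil C\frac nR\log\frac nR\rceil\}$. ∎

## 3 Tight Bounds for Dynamic Minimal $k$-PHFs

We now let $n=kb$ with $b\ge2$. Here $k$ may grow with $n$, and constants do not depend on it. Stirling's formula gives
$$
\mathrm{OPT}=\tfrac b2\log(2\pi k)-\tfrac12\log(2\pi n)+O(b/k)=\Theta(b\log(2k)).
$$

**Theorem 11.**

1. *There is a dynamic minimal $k$-PHF with space $\frac b2\log k+O(b+\log k)\le\mathrm{OPT}+O(b+\log n)$ and $O(1+\log^*n-\log^*k)$ accesses per update.*
2. *Let $u\ge3n$ and $w\ge1$. Every dynamic minimal $k$-PHF with space $wb$ changes $\Omega(\max\{1,\log^*n-\log^*(k+w)\})$ bins per update.*

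For space $O(\mathrm{OPT})$ we have $w=O(\log(2k))$, so the two bounds match. Sections 3.2 and 3.3 prove the first part, and Section 3.4 proves the second.

### 3.1 Previous Work on Full Tables

**Thresholds.** Separator hashing [6, 11] stores a threshold for each bin and sends keys with larger hash values elsewhere. Hermann et al. [9] use this idea for static minimal $k$-PHFs. We use it within tables of $k^{O(1)}$ bins.

**Kick trees.** Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu [2] keep $n$ keys in $n$ slots with $O(\log^*n)$ moves per update and $O(1)$ bits of routing information per key. We can afford only $O(1)$ bits of overhead per *bin*. We therefore use their kick tree to assign keys to small tables rather than to slots.

**Lower bounds.** For $k=1$, the bound $\Omega(\log^*n)$ was proved in [2] for a restricted class of schemes, and in general in [14]. We follow [14] in applying the information transfer tree [20] to a tower of time scales. The new difficulty is that one bin access can move $k$ keys, so a few bins can carry the traffic of many updates.

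### 3.2 Small Tables

**Lemma 12.** *Fix a constant $C_0$. For $s\le2C_0k^5$ there is a dynamic minimal $k$-PHF with $s$ bins, space $\frac s2\log k+O(s+\log k)$ and $O(1)$ accesses per update.*

**Proof.** The case $s=1$ is trivial. Let $K=ks$. As a fallback we can always read all bins and store a brute force seed, which takes $O(K)$ expected bits. This suffices if $k$ is bounded, so assume that $k$ is large and $s\ge2$.

*Layout.* There are $s_1=\lceil sk^{-1/4}\rceil$ *spare* bins and $s_0=s-s_1$ *main* bins. Each key has a uniform hash value $h(x)\in[0,s_0)$ and *belongs* to main bin $\lfloor h(x)\rfloor$. Its *fingerprint* is $h(x)$ truncated to $5\lceil\log K\rceil$ binary places. Each main bin keeps up to $k$ of its keys, those with the smallest hash values, and *bumps* the others to the spare bins.

Call a key set *regular* if its fingerprints are distinct, at most $3k$ keys belong to each main bin, and at most $ks_1$ keys are bumped. Subsets of regular sets are regular. For a set of exactly $K$ keys, the expected number belonging to a main bin lies in $[k+k^{3/4},2k]$. With probability $1-se^{-\Omega(\sqrt k)}$ all these numbers lie in $[k,3k]$, and then exactly $ks_1$ keys are bumped. So every fixed set of at most $K$ keys is regular with probability $1-O(K^{-2})$.

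For irregular sets we use the fallback. Whenever the set before or after an update is irregular, we read all bins and rebuild. This adds $O(1)$ to the expected space and cost.

*Thresholds.* If main bin $i$ bumps keys, the index stores a threshold $\tau_i$. It is the number with the fewest binary places that exceeds the $k$-th smallest hash value of the bin and is at most the $(k+1)$-th. For a regular set it is determined by the fingerprints.

Let $m>k$ be the current number of keys, which is also stored. Let $\delta$ be the power of two in $[s_0/m,2s_0/m)$, and view $[0,s_0)$ as a circle. The distance from $i$ to the $j$-th following hash value is distributed as $s_0\cdot\mathrm{Beta}(j,m+1-j)$. For $j\in\{k,k+1\}$ it differs from $ks_0/m$ by $O(\delta\sqrt k)$ in expectation. A Rice code for the deviation therefore stores $\lfloor\tau_i/\delta\rfloor$ in $\frac12\log k+O(1)$ expected bits.

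The number $\tau_i/\delta$ has more than $j$ binary places only if the gap between the two hash values is below $\delta2^{-j}$. This has probability at most $2^{1-j}$, so the remaining digits take $O(1)$ expected bits. When $m$ changes, all thresholds can be re-encoded without accessing any bin.

*Spare bins.* After every $s_1$ updates, and at every rebuild of a regular set, we *clean up*. We read the spare bins and refill them one after another in the order of hash values. The index records the smallest fingerprint of each nonempty spare bin as its *separator*. This costs $O(1)$ amortised accesses.

A key that is bumped between two clean-ups goes to any spare bin with room. Its fingerprint and bin are kept in a list of *exceptions* until it leaves that bin or the next clean-up occurs. Each update creates at most one exception. Separators, exceptions and the loads of the spare bins take $O(s_1\log k)=O(s+\log k)$ bits. A lookup checks the threshold, then the exceptions, then the separators.

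*Updates.* Consider an update to a key belonging to main bin $i$. At the last clean-up, this bin had at most $2k$ bumped keys. They went to at most three spare bins, which the separators identify. Reading these and bin $i$, and consulting the exceptions, reveals the fingerprints of all keys that belong to $i$.

Together with the loads, this lets us test whether the new set is regular and compute the new threshold. At most one key enters or leaves the spare bins, and regularity guarantees room for it. Thus $O(1)$ accesses suffice. ∎

### 3.3 Large Tables

**Proof of Theorem 11(1).** Let $g=C_0k^5$ for a large integer constant $C_0$. If $b<2g$, apply Lemma 12. Otherwise divide the bins into *groups* of between $g$ and $2g$ bins. Each group stores the keys assigned to it by Lemma 12, with independent randomness. It remains to assign keys to groups, and to record the assignment in $O(b)$ bits.

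*The tree.* Let $K_0=gk$ and $K_{\ell+1}=2^{K_\ell^{1/6}}$. For large $C_0$ we have $K_{\ell+1}\ge K_\ell^2$ and $K_{\ell+2}\ge2^{K_\ell}$. Let $\eta\ge1$ be minimal with $3K_\eta\ge n$. Then $\eta=O(1+\log^*n-\log^*k)$.

The groups form level 0 of a tree, and the whole table is the root at level $\eta$. The *capacity* of a node is its number of slots. For $0<\ell<\eta$, merge consecutive nodes of level $\ell-1$ into nodes of capacity between $K_\ell$ and $3K_\ell$.

Hash each key to a *home* group, chosen with probability proportional to capacity. Independently, hash it to a number $L(x)\in\{0,\dots,\eta\}$ with $\Pr[L(x)>\ell]=K_\ell^{-1/3}$ for $\ell<\eta$. On insertion a key receives a *level*, which it keeps until it is deleted. A key of level $\ell$ is always stored below the level-$\ell$ ancestor of its home, which we call *its node*.

*Insertions and deletions.* A node at level $\ell$ is *saturated* if the number of keys that have level at most $\ell$ and their home below it equals its capacity. The root is not saturated before an insertion. A new key $x$ receives the least level $\ell\ge L(x)$ such that no ancestor of its home at level $\ell$ or higher is saturated.

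To place a key, put it into any group below its node that has room. If there is none, let it replace a key of higher level stored below its node, and then place that key in the same way.

Such a key exists. The node $v$ of the key being placed is an ancestor of the home of $x$, and it was not saturated before the insertion. The number of stored keys that count towards its saturation is unchanged: if $x$ has already been stored, then the key being placed has been taken out, and both count. Every key stored below $v$ whose level is at most that of $v$ also counts. So if $v$ is full, it stores a key of higher level.

Levels increase along the way, so an insertion causes $O(\eta)$ updates of groups. A deletion just removes the key from its group. All choices follow a fixed rule that ignores positions inside groups. Each group therefore sees an update sequence that is independent of its own randomness.

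*Distribution of levels.* Fix a node at level $\ell<\eta$ with capacity $K\ge K_\ell$. It is saturated only if at least $K$ current keys $y$ have $L(y)\le\ell$ and their home below it. The expected number of such keys is at most $K(1-K_\ell^{-1/3})$. By a Chernoff bound, the node is saturated with probability at most $p_\ell=\exp(-K_\ell^{1/3}/2)$. Hence, even conditioned on the home of $x$,
$$
\Pr[\mathrm{level}(x)>\ell]=O(K_\ell^{-1/3}),\qquad\Pr[\mathrm{level}(x)>L(x)]=O(p_0).\tag{8}
$$

*The index.* A group is *marked* while it is the home of a current key with $L(x)=0<\mathrm{level}(x)$. A key is *listed* if $L(x)>0$ or its home is marked. The index stores the marks and the loads of the groups, so a lookup can decide whether a key is listed. Unlisted keys have level 0 and are found through the index of their home group.

Each key also hashes to an infinite random bit string. Every listed key has an entry in a list attached to its home. The entry contains:

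- the shortest prefix of the key's string that distinguishes it from the other keys in this list,
- its level, and whether $L(x)=0$,
- the offset of its bin within its node.

A listed key is looked up by matching its string against the prefixes.

*Space.* By (8), the levels and offsets of keys of positive level take
$$
n\sum_{\ell<\eta}O(K_\ell^{-1/3}\log K_{\ell+1})=O(nK_0^{-1/6})=O(b)
$$
expected bits. Let $N_G$ be the number of current keys with home $G$. It is binomial with mean $O(K_0)$. Given all homes, levels and values $L(x)$, a prefix in the list of $G$ has expected length $O(\log(2+N_G))$. The prefixes of keys with $L(x)>0$ thus take $O(nK_0^{-1/3}\log K_0)=O(b)$ expected bits.

By (8), a group is marked with probability $O(K_0p_0)$. In that case its prefixes and level-0 entries take $O(N_G\log(K_0+N_G))$ expected bits. By the Cauchy–Schwarz inequality this contributes $O(K_0^2\sqrt{K_0p_0})=O(1)$ bits per group. Adding the indexes of the groups gives the claimed space.

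*Accesses.* The $O(\eta)$ group updates cost $O(\eta)$ accesses by Lemma 12. Groups with room and keys to be replaced are found in the index, and reading such a key takes one access. Every key that a group moves has been read, so its entry can be corrected.

Adding a key to a list requires extending at most one other prefix, which takes one access. Removing entries takes none. When a group $G$ becomes marked, we read all keys with home $G$ using at most $2g+N_G$ accesses. An insertion causes this with probability $O(p_0)$, so by Cauchy–Schwarz the expected cost is $O(1)$. ∎

### 3.4 A Matching Lower Bound

The idea is that a cheap update sequence would let us predict future deletions from a later index.

**Proof of Theorem 11(2).** Let $N$ be the power of two in $[n,2n)$. Insert $n$ fixed keys and perform $N$ *replacements*. Each deletes a uniformly random current key and inserts the next key of a fixed sequence of fresh keys. After each replacement, every bin holds exactly $k$ keys.

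A *change* is a pair of a replacement and a bin whose key set it alters. Let $t\ge1$ be an integer such that the expected number of changes is at most $tN$. We show that $\log^*n\le\log^*(k+w)+O(t)$. This suffices, because there are at most $3N$ updates and each changes at least one bin.

*Time scales.* Let $m_0$ be the largest power of two that is at most $b$. For a large constant $C$, let $m_{j+1}$ be the largest power of two with
$$
\log\frac b{m_{j+1}}\ge C\Big(k^2t+\frac{wb}{m_j}\Big).\tag{9}
$$
Let $m_\eta$ be the last term that is at least 1. Each step increases $\log^*\max\{b/m_j,\,k^2t+w\}$ by $O(1)$. Since $n=kb$, this gives $\log^*n\le\log^*(k+w)+O(t+\eta)$. It remains to rule out $\eta\ge32t$.

At scale $j<\eta$, cut the replacements into *windows* of length $m_j$, and cut the windows into *intervals* of length $m_{j+1}$. For an interval $I$, let $B(I)$ be the set of bins that are changed in $I$ and again after $I$ within the same window. Charge each such bin to its last change in $I$. The next change of that bin lies in the same window but in another interval, and this holds for only one scale. So each change is charged at most once overall.

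If $\eta\ge32t$, some scale therefore has $\mathbb E\sum_I|B(I)|\le N/32$. Fix it, and write $m=m_j$ and $m'=m_{j+1}$. Call $I$ *good* if $|B(I)|\le m'/8$. In expectation, at most $N/4$ replacements lie in intervals that are not good.

*Predicting deletions.* Fix an interval $I$, and let $f$ be the function at the end of its window. Let $P_0$ consist of the keys inserted during $I$ and the keys stored in $B(I)$ at the start of $I$. Obtain $P_{i+1}$ from $P_i$ by adding, for every $y\in P_i$, the keys stored in bin $f(y)$ at the start of $I$. Put $\Lambda=2kt$ and $P(I)=P_\Lambda$. If $I$ is good, then $|P(I)|\le m'(k+1)^{\Lambda+1}$.

Compare the table at the start and at the end of $I$. Every bin is full at both times, so within each bin we can match the keys that have left with the keys that have arrived. Take a key $y_0$ that was present at the start and is deleted during $I$. Let $y_1$ be the key that took its place, $y_2$ the key that took the former place of $y_1$, and so on. This chain ends in a key inserted during $I$, and different chains are disjoint.

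Suppose that the chain has fewer than $\Lambda$ inner keys. Let $y_i$ be its first key in $P_0$, so $i\le\Lambda$. For $i'<i$, the original bin of $y_{i'}$ is changed in $I$ and is not in $B(I)$. It is therefore not changed again in the window, and it equals $f(y_{i'+1})$. By induction, $y_0\in P_i\subseteq P(I)$. Keys that are both inserted and deleted during $I$ lie in $P_0$.

Inner keys of chains have been moved, and one change removes at most $k$ keys from a bin. Summed over all intervals, the expected number of chains with at least $\Lambda$ inner keys is thus at most $ktN/\Lambda=N/2$. Call a deletion *predicted* if its interval $I$ is good and its key is in $P(I)$. In expectation, at least $N/4$ deletions are predicted.

*Encoding.* Given all randomness of the scheme, the sequence of deletions has entropy $N\log n$. We encode it window by window. First we write the index at the end of the window, in self-delimiting form. For each interval $I$ we then write whether it is good and, if so, the set $B(I)$. This takes at most $\frac{m'}8\log\frac{8eb}{m'}+O(1)$ bits. For each deletion we write whether it is predicted, followed by the rank of its key in $P(I)$ or among the $n$ current keys.

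The decoder simulates the scheme. It therefore knows the table at the start of each interval and can compute $P(I)$ for good intervals. The expected length of the encoding is at most
$$
N\log n-\frac N4\log\frac n{m'}+\frac N8\log\frac b{m'}+O\Big(Nk^2t+\frac Nm\,wb\Big).
$$
This must be at least $N\log n$. As $n\ge b$, we get $\log(b/m')=O(k^2t+wb/m)$ with an absolute constant. For large $C$ this contradicts (9). ∎

## 4 Conclusion

For fixed $k$ and $\alpha<1$, the static space bound for perfect hashing can be approached dynamically only at a polynomial price. Overhead $\varepsilon$ costs between $\Omega(1/\varepsilon)$ and $O(\frac1\varepsilon\log\frac1\varepsilon)$ moves per update, so rebuilding small blocks is nearly optimal. For full tables, space within a constant factor of the static bound costs $\Theta(1+\log^*n-\log^*k)$ accesses per update, and the same cost already achieves $O(1)$ redundant bits per bin.

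**Future work.** Theorems 9 and 10 differ by a logarithmic factor, and we have not determined how their constants depend on $k$ and $\alpha$. The proof of Theorem 5 needs a free region of constant measure. It leaves open whether minimal perfect hash functions with redundancy $\varepsilon n$ also need polynomially many moves in $1/\varepsilon$. Finally, our constructions optimise space and bin accesses, and Theorem 10 uses time exponential in the block size. Versions with fast computation on the index would be the next step towards practical use.

## A Proof of Lemma 4

**Part 1.** Fix two bins and condition on the placement of all balls outside them. If $j$ balls remain, neither bin overflows with probability $\Pr[j-k\le\mathrm{Bin}(j,\theta)\le k]$, where $\theta$ is the relative weight of the first bin. This is constant in $\theta$ unless $k<j\le2k$. In that range its derivative is
$$
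j\binom{j-1}{k}\Big(\theta^{j-k-1}(1-\theta)^k-\theta^k(1-\theta)^{j-k-1}\Big),
$$
which has the sign of $\frac12-\theta$. So replacing two bin probabilities by their mean never decreases the success probability. Among the distributions that maximise it, one with the least sum of squares must then be uniform.

**Part 2.** Let $Z_1,\dots,Z_s$ be independent copies of $Z$. Comparing the multinomial distribution with their joint distribution, as in [7], gives
$$
q(m,s)=\frac{m!}{s^m}\,\zeta^{-s}\lambda^{-m}\,\Pr[Z_1+\dots+Z_s=m].
$$
We claim that the last probability is at least $2^{-O(\log s+a^2/s)}$. Round the law of $Z$ to an empirical distribution of $s$ values in $\{0,\dots,k\}$. Their sum differs from $m$ by $O(|a|+1)$, which we correct by that many changes of single values by $\pm1$. The result is within distance $O((|a|+1)/s)$ of the law of $Z$.

Since $Z$ has full support on $\{0,\dots,k\}$, the divergence of this empirical distribution from the law of $Z$ is $D=O((a^2+1)/s^2)$. The variables $Z_1,\dots,Z_s$ have exactly this empirical distribution with probability at least $(s+1)^{-(k+1)}2^{-sD}$ [4, Theorem 11.1.4]. This proves the claim.

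By Stirling's formula,
$$
\log\frac1{q(m,s)}=m\log\frac{\lambda es}{m}+s\log\zeta\pm O\Big(\log s+\frac{a^2}s\Big).
$$
At $m=\alpha ks$, the main term has value $\sigma s$ and derivative $\log\frac\lambda{\alpha k}=\log\frac1r$ with respect to $m$. It differs from its tangent there by $m\log\frac m{\alpha ks}-a\log e$, which lies between $0$ and $O(a^2/s)$. ∎
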